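# Ultradiscrete Bifurcations of Arbitrary Codimension for One Dimensional Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that ultradiscretization preserves the entire bifurcation diagram of a one-dimensional polynomial differential equation whose coefficients vary freely with fixed signs. There is a homeomorphism between the max-plus parameters and the coefficients under which fixed points, multiplicities and directions of motion agree exactly. It is global and includes degenerate parameters of every codimension. We also introduce a weighted tropical discretization, and find necessary and sufficient conditions for its limit to retain stability, to have monotone orbits, and to be conjugate to the time-one map. Suitable weights always exist. They remove the spurious flip bifurcation and give explicit max-plus normal forms for the cusp, the swallowtail and all higher bifurcations.

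## 1 Introduction

Ultradiscretization turns a subtraction-free difference equation into a piecewise linear one [1]. Each positive quantity is written as $u=e^{U/\varepsilon}$, and one takes the limit

$$\lim_{\varepsilon\to+0}\varepsilon\log\left(e^{A/\varepsilon}+e^{B/\varepsilon}+\cdots\right)=\max(A,B,\dots).\tag{1}$$

For a differential equation $du/dt=f(u)-g(u)$ with $u,f,g>0$, a suitable difference equation is Murata's tropical discretization [2],

$$u_{n+1}=u_n\,\frac{u_n+\Delta t\,f(u_n)}{u_n+\Delta t\,g(u_n)}.\tag{2}$$

Ohmori and Yamazaki [3] applied this procedure to the saddle-node, transcritical and supercritical pitchfork normal forms. They recovered the three bifurcations. They also found a flip bifurcation that the differential equation does not have, and removed it by changing the splitting $f-g$ on part of the parameter range. Later they obtained local stability and bifurcation criteria for eq. (2) in codimension one [4] and for the cusp [5]. In those papers the limit $\varepsilon\to+0$ is examined model by model. Willox [6] recently gave a two-variable example in which a modified limit eliminates spurious dynamics. He points out that the persistence of dynamics in the ultradiscrete limit is still mathematically unexplained.

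Real tropical geometry describes the zeros at a single parameter value. Viro's patchworking [7] gives them for generic parameters and small $\varepsilon$. For degenerate parameters, Gunn [8], building on Baker and Lorscheid [9], computed multiplicities from the Newton polygon and compared them with the roots of polynomials over series fields; see also [10]. A comparison of bifurcation diagrams requires more, since it must be one-to-one and continuous across the degenerate parameters.

This paper establishes such a comparison for every degree and every sign pattern. Section 2 derives the ultradiscrete equations and states the two main theorems. Section 3 analyzes their graphs and gives the normal forms. Sections 4 and 5 contain the discussion and the conclusion. The longer proofs are in the appendices.

## 2 Ultradiscretization of one dimensional polynomial equations

Fix real exponents $\alpha_0<\dots<\alpha_N$ and signs $\sigma_i=\pm1$. We consider

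$$\frac{du}{dt}=\sum_{i=0}^N\sigma_ia_iu^{\alpha_i}=f(u)-g(u),\qquad u>0,\tag{3}$$

with bifurcation parameters $a_0,\dots,a_N>0$. Here $f$ and $g$ are the sums of $a_iu^{\alpha_i}$ over $I_+=\{i:\sigma_i=1\}$ and $I_-=\{i:\sigma_i=-1\}$, respectively. Let $V\ge1$ be the number of sign changes in $(\sigma_0,\dots,\sigma_N)$. We set

$$u=e^{U/\varepsilon},\quad a_i=e^{A_i/\varepsilon},\quad \Delta t=e^{T/\varepsilon},\quad L_i(U)=A_i+\alpha_iU,\quad M_A(U)=\max_iL_i(U).$$

### 2.1 Weighted tropical discretization

Choose weights $w_{ij}>0$ for $i\in I_+$ and $j\in I_-$. Define $\rho=\rho(u)>0$ by

$$\sum_{i\in I_+}\frac{a_iu^{\alpha_i}}{\sum_{j\in I_-}a_ju^{\alpha_j}\rho^{w_{ij}}}=1,\tag{4}$$

and put $\tilde g=(f-g)/(\rho-1)$ and $\tilde f=\rho\tilde g$. These are positive analytic functions with $\tilde f-\tilde g=f-g$. When all $w_{ij}=1$, they are the usual $f$ and $g$.

We apply eq. (2) to the splitting $\tilde f-\tilde g$. For large $T$ its ultradiscrete limit is

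$$U_{n+1}=U_n+\Psi_A(U_n),\qquad \Psi_A(U)=\max_{i\in I_+}\min_{j\in I_-}\frac{L_i(U)-L_j(U)}{w_{ij}}.\tag{5}$$

(See Appendix A for the derivation.) As in [4, 5], large $T$ means $T\to\infty$ in general.

Our main choice of weights is $w_{ij}=|\alpha_i-\alpha_j|/\lambda$ with $0<\lambda\le1$. It gives

$$U_{n+1}=U_n+\lambda\max_{i\in I_+}\min_{j\in I_-}\operatorname{sgn}(i-j)\,(U_n-R_{ij}),\qquad R_{ij}=\frac{A_j-A_i}{\alpha_i-\alpha_j}.\tag{6}$$

For a polynomial of degree at least two with a constant term, eq. (6) holds on the whole line as soon as $T\ge3\max_i|A_i|$.

### 2.2 Fixed points and their multiplicities

For $0<\varepsilon\le1$ put

$$F_{\varepsilon,A}(U)=\sum_i\sigma_ie^{L_i(U)/\varepsilon},\qquad \Phi_{\varepsilon,A}(U)=\varepsilon\log\frac{f}{g}.$$

For $\varepsilon=0$ put $\Phi_{0,A}=\max_{I_+}L_i-\max_{I_-}L_j$. Then $\Phi$ is jointly continuous in $(\varepsilon,A,U)$. Since $\operatorname{sgn}$ commutes with $\max$ and $\min$, the function $\Psi_A$ has the same sign as $\Phi_{0,A}$ for all weights.

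For $\varepsilon>0$, let $m(x)$ be the order of vanishing of $F_{\varepsilon,A}$ at $x\in\mathbb R$. For $\varepsilon=0$, following [8], let $m(x)$ be the number of sign changes of $\sigma$ along the set

$$S(A,x)=\{i:L_i(x)=M_A(x)\}.$$

In both cases we record the multiplicities in the monic polynomial

$$Z_{\varepsilon,A}(X)=\prod_{x\in\mathbb R}(X-x)^{m(x)}.$$

By Lemma 1 in Appendix B, $\deg Z_{\varepsilon,A}\le V$ and

$$\operatorname{sgn}\Phi_{\varepsilon,A}(U)=\sigma_N\operatorname{sgn}Z_{\varepsilon,A}(U).\tag{7}$$

Thus $Z_{\varepsilon,A}$ determines the fixed points and directions of motion of eq. (3) when $\varepsilon>0$, and of eq. (5) when $\varepsilon=0$.

### 2.3 Preservation of the bifurcation diagram

Let $\mathcal M_V\cong\mathbb R^V$ be the space of all real monic polynomials of degree $V$. Write $\mathbf 1=(1,\dots,1)$ and $\alpha=(\alpha_0,\dots,\alpha_N)$.

**Theorem 1.** There are a linear surjection $\pi:\mathbb R^{N+1}\to\mathbb R^{N+1-V}$ and polynomials $Q_{\varepsilon,A}\in\mathcal M_V$, for $0\le\varepsilon\le1$ and $A\in\mathbb R^{N+1}$, with the following properties.

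**(i)** $Q_{\varepsilon,A}/Z_{\varepsilon,A}$ is a polynomial that is positive on $\mathbb R$.

**(ii)** Put $H_\varepsilon(A)=(Q_{\varepsilon,A},\pi A)$. Then $(\varepsilon,A)\mapsto(\varepsilon,H_\varepsilon(A))$ is a homeomorphism
$$[0,1]\times\mathbb R^{N+1}\longrightarrow[0,1]\times\mathcal M_V\times\mathbb R^{N+1-V}.$$

**(iii)** $\pi\mathbf 1\neq0$, and $Q_{\varepsilon,A+c\mathbf 1-y\alpha}(X)=Q_{\varepsilon,A}(X-y)$ for all $c,y\in\mathbb R$.

(See Appendix B for the proof.) The continuous and ultradiscrete families therefore both have the bifurcation diagram of

$$\frac{dx}{dt}=\sigma_N\left(x^V+c_1x^{V-1}+\dots+c_V\right),\qquad (c_1,\dots,c_V)\in\mathbb R^V,\tag{8}$$

with $N+1-V$ further parameters that do not affect it.

In particular, $h_\varepsilon=H_\varepsilon^{-1}\circ H_0$ is a continuous family of homeomorphisms of $\mathbb R^{N+1}$ satisfying

$$h_0=\mathrm{id},\qquad Z_{\varepsilon,h_\varepsilon(A)}=Z_{0,A}\quad\text{for all }A\text{ and }\varepsilon.\tag{9}$$

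Fix $\varepsilon\in(0,1]$. We call eq. (3) with $a_i=\exp(h_\varepsilon(A)_i/\varepsilon)$ the *partner* of eq. (5). Every equation of the form (3) is the partner for exactly one $A$. Its equilibria are exactly the points $e^{U/\varepsilon}$ with $U$ a fixed point of eq. (5). The multiplicities and directions of motion also agree.

Solutions of eq. (3) may blow up. To define a time-one map we use $dU/dt=\Phi_{\varepsilon,h_\varepsilon(A)}(U)$. This vector field is globally Lipschitz and differs from the partner by a positive smooth factor, that is, by a change of time.

The remaining dynamical properties are governed by the number

$$\kappa=\max_{i\in I_+,\ j\in I_-}\frac{\alpha_j-\alpha_i}{w_{ij}}.$$

**Theorem 2.**

**(i)** Eq. (5) is topologically conjugate to the time-one map of its partner for every $A$ if and only if $\kappa<1$.

**(ii)** All orbits of eq. (5) are monotone for every $A$ if and only if $\kappa\le1$. In that case no orbit jumps over a fixed point. The weighted difference equation then has the same two properties for every $\Delta t>0$.

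**(iii)** Every stable equilibrium of the partner gives an asymptotically stable fixed point of eq. (5), for every $A$, if and only if $\kappa<2$. In that case eq. (5) has no periodic orbits other than fixed points.

For eq. (6) we have $\kappa\le\lambda$. Hence **for $0<\lambda<1$, the family (6) is globally topologically equivalent to the family of time-one maps of eq. (3).** Equivalence has its usual meaning in bifurcation theory [11]: a homeomorphism of parameter spaces, together with a conjugacy for each parameter value. The use of conjugacy as a standard for difference schemes is due to earlier work, such as [12].

## 3 Graphical analysis

The multiplicities can be read from the upper convex hull of the points $(\alpha_i,A_i)$, each marked with its sign $\sigma_i$. An edge of slope $-x$ gives a fixed point $x$ exactly when it carries both signs. A multiple fixed point occurs exactly when some edge carries three points with alternating signs. By eq. (9), $h_1$ maps this polyhedral set of parameters onto the set of $(\log a_i)_i$ for which eq. (3) has a multiple equilibrium.

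### 3.1 Slopes of the graph

*Proof of Theorem 2.* The map $\phi(U)=U+\Psi_A(U)$ is continuous and piecewise linear. Its slopes have the form $1+(\alpha_i-\alpha_j)/w_{ij}$, so they are at least $1-\kappa$.

Suppose $\kappa<1$. Then $\phi$ is an increasing homeomorphism of $\mathbb R$. By eqs. (7) and (9), it has the same fixed points and directions as the time-one map $\psi$. In each component of the complement of the fixed points, choose a point $x$. Take an increasing homeomorphism from the interval between $x$ and $\phi(x)$ to the interval between $x$ and $\psi(x)$, and extend it by iteration. These extensions, with the identity on the fixed points, form a conjugacy.

Suppose $\kappa\le1$. Then $\phi$ is nondecreasing, so its orbits are monotone and cannot cross a fixed point. For the difference equation, differentiation of eq. (4) gives

$$\frac{d\log\rho}{d\log u}=\frac{\sum p_{ij}(\alpha_i-\alpha_j)}{\sum p_{ij}w_{ij}}\ge-\kappa$$

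with certain $p_{ij}>0$. Thus $u\rho(u)$ is nondecreasing, and it fixes the equilibria. The next iterate $u(u+\Delta t\,\rho\tilde g)/(u+\Delta t\,\tilde g)$ lies between $u$ and $u\rho(u)$. It therefore moves in the direction of $f-g$ without crossing an equilibrium.

Suppose $\kappa<2$. At a stable equilibrium $\Psi_A$ changes from positive to negative. Both one-sided slopes of $\phi$ then lie in $(-1,1)$, so the point is asymptotically stable. All chords of the graph have slope greater than $-1$, so there is no 2-cycle. By Sharkovsky's theorem there is no longer cycle either.

For the converses, let $\kappa\ge1$ be attained at $(i,j)$. Take $A_i=A_j=0$ and all other entries equal to $-1$. Near $0$ we have $\phi(U)=(1-\kappa)U$, and $0$ corresponds to a stable equilibrium of the partner. The map is not an increasing homeomorphism, so it is not conjugate to $\psi$. If $\kappa>1$, orbits starting near $0$ alternate in sign at first and are not monotone. If $\kappa\ge2$, the point $0$ is not asymptotically stable. ∎

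### 3.2 Flip bifurcation

Take integer exponents and the usual splitting $w_{ij}=1$. If $\sigma$ contains $+,-,+,-$ as a subsequence, then $\kappa\ge3$. This covers the pitchfork equation of [3] and every family with $V\ge4$. The flip instability found in [3] thus occurs at some parameters in all of these families. In eq. (6) it never occurs.

### 3.3 Saddle-node, transcritical and pitchfork bifurcations

For $\lambda=1$, eq. (6) becomes

$$U_{n+1}=\max_{i\in I_+}\min_{j\in I_-}\begin{cases}R_{ij}&(i<j),\\ 2U_n-R_{ij}&(i>j).\end{cases}\tag{10}$$

This map is nondecreasing and preserves every additive subgroup of $\mathbb R$ containing the $R_{ij}$. For rational data it therefore acts on a lattice. With $c=e^{C/\varepsilon}$ and $C^+=\max(C,0)$, the three equations of [3] give the following.

| $du/dt$ | $A$ | $U_{n+1}$ |
|---|---|---|
| $c-2u+u^2$ | $(C,0,0)$ | $\max(C,2U_n)$ |
| $-c+(1+c)u-u^2$ | $(C,C^+,0)$ | $C^++\min(2U_n-C,0)$ |
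| $1-3cu+3cu^2-u^3$ | $(0,C,C,0)$ | $\max\{-C^+,\min(2U_n,C)\}$ |

The first two maps are those of [3]. The third equals the flip-free map obtained there by treating $c<1$ and $c\ge1$ separately.

### 3.4 Bifurcations of arbitrary codimension

**Corollary.** Let $N=V\ge2$, $\alpha_i=i$ and $\sigma_i=\sigma_V(-1)^{V-i}$.

**(i)** For $0<\lambda<1$, eq. (6) with $A_0=A_V=0$ is globally topologically equivalent to the time-one maps of the normal form (8) with $c_1=0$. Time in eq. (8) is rescaled to make the flow complete. Both families have $V-1$ parameters.

**(ii)** Let $dx/dt=v(x,\mu)$ be a smooth family, and let $v(\cdot,0)$ vanish at $0$ to order exactly $V$. For a suitable $\sigma_V$, there is a continuous map $\mu\mapsto A(\mu)$ with $A(0)=0$ such that eq. (6) has the same fixed points, multiplicities and directions as $v$ near $(x,\mu)=(0,0)$.

*Proof.* (i) The group $\mathbb R^2$ acts by $A\mapsto A+c\mathbf 1-y\alpha$, and its orbit space is identified with $\{A_0=A_V=0\}$. By Theorem 1(ii) and (iii), $H_0$ induces a homeomorphism from this space to $\mathcal M_V$ modulo translations of $X$. The latter is identified with $\{c_1=0\}$. After a translation, the conjugacies are constructed as in Section 3.1.

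(ii) The Malgrange preparation theorem gives $v(x,\mu)=e(x,\mu)P_\mu(x)$ locally, where $e\ne0$, $P_\mu\in\mathcal M_V$ is smooth in $\mu$, and $P_0=x^V$. Take $\sigma_V=\operatorname{sgn}e$ and $A(\mu)=H_0^{-1}(P_\mu,0)$. ∎

The cases $V=2,3,4,5$ are the saddle-node, cusp, swallowtail and butterfly bifurcations. For example, the lattice version (10) of the swallowtail, with $\sigma_4=1$, is

$$U_{n+1}=\max\Big\{-\max\big(A_1,\tfrac{A_3}{3}\big),\ A_2+\min(2U_n-A_1,-A_3),\ 2U_n-\max\big(\tfrac{A_1}{3},A_3\big)\Big\}.$$

It has four fixed points exactly when $-A_1<A_1-A_2<A_2-A_3<A_3$, and these four numbers are then the fixed points.

## 4 Discussion

Theorem 1 transfers the known cell structure of $\mathcal M_V$ [13] to eqs. (3) and (5). A sequence of multiplicities $(m_1,\dots,m_\ell)$ occurs exactly when $V-\sum m_k$ is even and nonnegative. The parameters that realize it form a single topological cell of codimension $\sum(m_k-1)$.

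The change of parameters $h_\varepsilon$ cannot be omitted. The equation $du/dt=1-u+u^2$ has no equilibrium, although $A=0$ gives a double ultradiscrete fixed point. In the setting of the Corollary, the partner for $A=0$ is a multiple of $(u-1)^V$. This accounts for the binomial factors 2 and 3 in the equations of [3]. When the coefficients are constrained to a subfamily $A(C)$, our theorems compare it with $h_\varepsilon(A(C))$, which may differ from the subfamily one started with.

The correspondence of bifurcation diagrams is continuous in the parameters. The conjugacies in Theorem 2(i), however, cannot in general be chosen continuously.

**Proposition.** Let $0<\lambda<1$, and let $\phi_\delta(U)=U+\lambda(|U|+\delta)$. This is eq. (6) for $\alpha=(0,1,2)$, $\sigma=(+,-,+)$ and $A=(0,-\delta,0)$. On no interval $0\le\delta\le\delta_0$ with $\delta_0>0$ is there a continuous family of conjugacies from $\phi_\delta$ to the time-one maps of a continuous family of flows on $\mathbb R$.

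(See Appendix C for the proof.)

Our argument relies on Descartes' rule of signs and is one-dimensional. For polynomials in two variables, there are sign patterns for which some zero sets do not arise from combinatorial patchworking [14, Example 2.11].

## 5 Conclusion

For every one-dimensional polynomial family with fixed signs, the ultradiscrete limit is a topologically trivial deformation of the whole bifurcation diagram. Up to inactive parameters, the diagram depends only on the number of sign changes. Spurious dynamics is controlled by the sharp thresholds $\kappa=1$ and $\kappa=2$. Eq. (6) avoids it and provides max-plus normal forms in every codimension.

## Appendix A. Derivation of the ultradiscrete equations

The left side of eq. (4) decreases from $\infty$ to $0$ with negative derivative in $\rho$. Hence $\rho$ is unique and analytic. Let $g_i$ be the denominator of the $i$th term. Eq. (4) gives $f-g=\sum_{i\in I_+}a_iu^{\alpha_i}(g_i-g)/g_i$, and so

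$$\tilde g=\sum_{i\in I_+,\ j\in I_-}\frac{a_ia_ju^{\alpha_i+\alpha_j}}{g_i}\cdot\frac{\rho^{w_{ij}}-1}{\rho-1}.$$

This is positive and analytic, including at $\rho=1$.

Let $w_-$ and $w_+$ be the smallest and largest weights, and put

$$K(s)=\max_{i\in I_+}\min_{j\in I_-}(L_i-L_j-w_{ij}s).$$

This function vanishes at $s=\Psi_A$, and its slopes are at most $-w_-$. Eq. (4) implies $|K(\varepsilon\log\rho)|\le\varepsilon\log(N+1)$. Therefore $\varepsilon\log\rho\to\Psi_A$, uniformly in $A$ and $U$.

Each $g_i$ lies between $g\rho^{w_-}$ and $g\rho^{w_+}$. Hence $f/g=\rho^w$ for some $w=w(u)\in[w_-,w_+]$. With $r=\min(\rho,1/\rho)$, the ratio

$$\frac{\max(\tilde f,\tilde g)}{\max(f,g)}=\frac{1-r^w}{1-r}$$

lies between $\min(1,w_-)$ and $\max(1,w_+)$. The bound extends to $\rho=1$ by continuity. Since $\tilde f/\tilde g=\rho$, we obtain

$$\varepsilon\log\tilde f\to M_A+\min(\Psi_A,0),\qquad \varepsilon\log\tilde g\to M_A-\max(\Psi_A,0).$$

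Applying eq. (1) to eq. (2) now gives

$$U_{n+1}=U_n+\operatorname{sgn}\Psi_A(U_n)\cdot\min\big\{|\Psi_A(U_n)|,\ \max(0,\,T+M_A(U_n)-U_n)\big\}.$$

On any bounded set of $(A,U_n)$, this equals eq. (5) for all sufficiently large $T$.

Finally, take integer exponents with $\alpha_0=0$ and $\alpha_N\ge2$, and the weights of eq. (6). With $\|A\|=\max_i|A_i|$, we have $M_A(U)-U\ge|U|-\|A\|$ and $|\Psi_A(U)|\le|U|+2\|A\|$. Hence $T\ge3\|A\|$ suffices for all $U$.

## Appendix B. Proof of Theorem 1

We first show that any $d\le V$ zeros can be prescribed by a unique correction of $A$ from a fixed $d$-dimensional subspace. We then move $A$, keeping its zeros, until new zeros appear. The polynomial $Q$ records the lengths of these successive moves.

We use Descartes' rule for exponential sums [15]. A nonzero sum $\sum c_ie^{\beta_iU}$ with increasing real $\beta_i$ has at most as many real zeros, counted with multiplicity, as $(c_i)$ has sign changes.

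We also use the following consequence of the convexity of $M_A$:

$$x<x'\ \Longrightarrow\ \max S(A,x)\le\min S(A,x').\tag{B.1}$$

Thus, for any sign sequence, the numbers of sign changes along the sets $S(A,x)$ for distinct $x$ add up to at most the number along their union.

Let $\mathcal H_d$ be the closed subset of $\mathcal M_d$ consisting of polynomials with only real roots, with $\mathcal H_0=\{1\}$. Throughout this appendix, $0\le\varepsilon\le1$.

### B.1 Limits of zeros

The first lemma collects standard facts (compare [7, 8, 10]) in a form that is uniform in $\varepsilon$.

**Lemma 1.**

(a) $\deg Z_{\varepsilon,A}\le V$, and eq. (7) holds.

(b) The roots of $Z_{\varepsilon,A}$ are bounded when $A$ is bounded.

(c) Let $(\varepsilon_k,A^k)\to(\varepsilon,A)$ and $D_k\to D$ in $\mathcal H_d$. If $D_k\mid Z_{\varepsilon_k,A^k}$ for all $k$, then $D\mid Z_{\varepsilon,A}$. If $D_k=Z_{\varepsilon_k,A^k}$ for all $k$, then also $Z_{\varepsilon,A}/D\ge0$ on $\mathbb R$.

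*Proof.* (a) The degree bound follows from Descartes' rule if $\varepsilon>0$, and from (B.1) if $\varepsilon=0$. For large $U$ the sign of $\Phi$ is $\sigma_N$. This gives eq. (7) for $\varepsilon>0$.

For $\varepsilon=0$, we have $\Phi(x)=0$ exactly when $S(A,x)$ carries both signs. Just to the left and right of $x$, the signs of $\Phi$ are $\sigma_{\min S(A,x)}$ and $\sigma_{\max S(A,x)}$. They differ exactly when $m(x)$ is odd, so eq. (7) follows.

(b) For $|U|$ large, uniformly for bounded $A$, either $L_0$ or $L_N$ exceeds every other $L_i$ by more than $\log(N+1)$. There is no zero at such $U$.

(c) Fix $x$, and let $m\ge0$ be its multiplicity in $Z_{\varepsilon,A}$. For the first assertion it suffices to find an interval $J$ around $x$ that contains at most $m$ roots of $Z_{\varepsilon_k,A^k}$, with multiplicity, for large $k$. If $\varepsilon>0$, this follows from $F^{(m)}_{\varepsilon,A}(x)\ne0$ and Rolle's theorem.

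Let $\varepsilon=0$, $S=S(A,x)$ and $L_i^k(U)=A_i^k+\alpha_iU$. Choose $J$ and $\eta>0$ such that $L_j^k\le L_i^k-\eta$ on $J$ for all $i\in S$, $j\notin S$ and large $k$.

If $\varepsilon_k=0$, then $S(A^k,U)\subset S$ on $J$, and (B.1) gives the bound.

If $\varepsilon_k>0$, take a real-rooted polynomial $q$ of degree $m$ with $\sigma_iq(\alpha_i)>0$ for all $i\in S$. For large $k$,

$$q\Big(\varepsilon_k\frac{d}{dU}\Big)F_{\varepsilon_k,A^k}=\sum_i\sigma_iq(\alpha_i)e^{L_i^k/\varepsilon_k}>0\quad\text{on }J.$$

By Rolle's theorem, each real factor $\varepsilon_k\,d/dU-\beta$ lowers the number of zeros in $J$ by at most one. Hence $F_{\varepsilon_k,A^k}$ has at most $m$ zeros there.

For the second assertion, eq. (7) gives $\sigma_N\Phi_{\varepsilon_k,A^k}D_k\ge0$. In the limit $\sigma_N\Phi_{\varepsilon,A}D\ge0$, and so $Z_{\varepsilon,A}D\ge0$. ∎

### B.2 Prescribing zeros

For $0\le d\le V$ define

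$$W_d=\big\{(\sigma_ip(\alpha_i))_{i=0}^N:\ p\text{ a real polynomial},\ \deg p<d\big\},$$

with $W_0=\{0\}$. This subspace has dimension $d$. Let $\pi$ be the quotient map $\mathbb R^{N+1}\to\mathbb R^{N+1}/W_V$.

**Lemma 2.** Let $D\in\mathcal H_d$ divide both $Z_{\varepsilon,A}$ and $Z_{\varepsilon,A'}$. If $A'-A\in W_d$, then $A'=A$.

*Proof.* Suppose $A'\neq A$, and write $A_i'-A_i=\sigma_ip(\alpha_i)$ with $\deg p<d$. Put $s_i=\sigma_i$ if $A_i'>A_i$, and $s_i=-\sigma_i$ otherwise. Then $s_ip(\alpha_i)\ge0$ for all $i$. We claim that $s$ has at least $d$ sign changes.

For $\varepsilon>0$, the nonzero sum

$$F_{\varepsilon,A'}-F_{\varepsilon,A}=\sum_is_i\,\big|e^{A_i'/\varepsilon}-e^{A_i/\varepsilon}\big|\,e^{\alpha_iU/\varepsilon}$$

has at least $d$ zeros, and Descartes' rule proves the claim.

For $\varepsilon=0$, put $B_i=\max(A_i,A_i')$, so that $M_B=\max(M_A,M_{A'})$. Let $x$ be a root of $D$ of multiplicity $m$.

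- If $M_{A'}(x)\le M_A(x)$, then $S(A,x)\subset S(B,x)$. On $S(A,x)$ we have $A_i'\le A_i$, and so $s=-\sigma$ there.
- If $M_{A'}(x)>M_A(x)$, then $S(A',x)\subset S(B,x)$. On $S(A',x)$ we have $A_i'>A_i$, and so $s=\sigma$ there.

In either case $s$ has at least $m$ sign changes along $S(B,x)$. Summing over the roots of $D$ and applying (B.1) to $B$ proves the claim.

Choose $i_0<\dots<i_d$ along which $s$ alternates. The divided difference of $p$ of order $d$ vanishes:

$$\sum_{k=0}^d\frac{p(\alpha_{i_k})}{\prod_{l\ne k}(\alpha_{i_k}-\alpha_{i_l})}=0.$$

The denominators alternate in sign, so the terms are all nonnegative or all nonpositive. Hence they all vanish. Then $p=0$, a contradiction. ∎

**Lemma 3.** Let $d\le V$ and $D\in\mathcal H_d$. For every $(\varepsilon,A)$ there is exactly one $A'\in A+W_d$ with $D\mid Z_{\varepsilon,A'}$. This point, denoted by $\Pi_D(A)$, depends continuously on $(\varepsilon,A,D)$.

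*Proof.* The case $d=0$ is trivial, and uniqueness is Lemma 2.

We first show that solutions are bounded when $A$ and $D$ are bounded. Otherwise there are $\varepsilon_k$, bounded $A^k$ and $D_k$, and $B^k\in W_d$ such that

$$D_k\mid Z_{\varepsilon_k,A^k+B^k},\qquad r_k=\|B^k\|\to\infty.$$

Dividing both $\varepsilon_k$ and $A^k+B^k$ by $r_k$ divides all roots by $r_k$. Along a subsequence, $B^k/r_k\to B\in W_d\setminus\{0\}$, and Lemma 1(c) gives $X^d\mid Z_{0,B}$. But $X^d$ also divides $Z_{0,0}=X^V$. This contradicts Lemma 2.

Write $D=\prod_{l=1}^d(X-x_l)$. Let $E$ be the set of $(\varepsilon,A,x_1,\dots,x_d)$ for which a solution exists. Boundedness and Lemma 1(c) show that $E$ is closed. Together with uniqueness, they show that the solution is continuous on $E$.

Next, $E$ is open in the region $\varepsilon>0$. There the condition $D\mid Z_{\varepsilon,A'}$ is the smooth system of divided differences

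$$F_{\varepsilon,A'}[x_1,\dots,x_l]=0,\qquad l=1,\dots,d.$$

The derivative of $F_{\varepsilon,A'}$ in a nonzero direction $(\sigma_iq(\alpha_i))_i\in W_d$ is

$$\varepsilon^{-1}\sum_iq(\alpha_i)e^{(A_i'+\alpha_iU)/\varepsilon}.$$

By Descartes' rule it has at most $d-1$ zeros, so its $d$ divided differences cannot all vanish. The Jacobian along $W_d$ is therefore invertible, and the implicit function theorem applies.

Finally, $E$ meets the region $\varepsilon>0$. For $A_i=-\alpha_i^2$, the function $L_i$ is strictly largest at $U=2\alpha_i$. For small $\varepsilon$, the sign of $F_{\varepsilon,A}(2\alpha_i)$ is then $\sigma_i$, which gives $V$ zeros.

The region $\varepsilon>0$ is connected and dense. Hence $E$ is the whole space. ∎

### B.3 A flow that keeps given zeros

We now omit $\varepsilon$ from the notation. Every continuity statement includes it as a variable.

Let $d<V$ and $e_d=(\sigma_i\alpha_i^d)_i$, so that $W_{d+1}=W_d\oplus\mathbb Re_d$. For $D\in\mathcal H_d$ with $D\mid Z_A$, put

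$$\gamma_D^tA=\Pi_D(A+te_d).$$

By uniqueness, $\gamma_D^0A=A$ and $\gamma_D^s\gamma_D^t=\gamma_D^{s+t}$. Also $\pi\gamma_D^tA=\pi A$.

For $x\in\mathbb R$ define $\theta_{A,D}(x)$ by

$$\Pi_{(X-x)D}(A)\in A+\theta_{A,D}(x)\,e_d+W_d.$$

By Lemma 3, $\theta$ is continuous in all variables. Uniqueness in degrees $d$ and $d+1$ gives

$$(X-x)D\mid Z_{\gamma_D^tA}\iff t=\theta_{A,D}(x).\tag{B.2}$$

It follows that

$$\theta_{\gamma_D^tA,D}=\theta_{A,D}-t.\tag{B.3}$$

If $A$, $D$ and $t$ are bounded, so is $\gamma_D^tA$. Hence (B.2) and Lemma 1(b) imply

$$|\theta_{A,D}(x)|\to\infty\ \text{ as }|x|\to\infty,\ \text{ uniformly in $\varepsilon$ and for bounded }A,D.\tag{B.4}$$

Now suppose that $Z_A=D$ exactly. By (B.2), $\theta_{A,D}$ has no zero, so it has constant sign. By (B.4), it takes a unique value $\tau\ne0$ of least modulus. Put

$$A^*=\gamma_D^\tau A.$$

By (B.2), $\deg Z_{A^*}>d$, while $Z_{\gamma_D^tA}=D$ for $t$ strictly between $0$ and $\tau$. Letting $t\to\tau$ in Lemma 1(c), we obtain

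$$Z_{A^*}/D\ge0\text{ on }\mathbb R,\ \text{ with at least one real zero}.\tag{B.5}$$

### B.4 Construction of the homeomorphism

Define $Q_A\in\mathcal M_V$ by descending induction on $\deg Z_A$:

$$Q_A=\begin{cases}Z_A&(\deg Z_A=V),\\ Q_{A^*}+|\tau|\,Z_A&(\deg Z_A<V).\end{cases}\tag{B.6}$$

Let $Y_d=\{(\varepsilon,A):\deg Z_A\ge d\}$. This set is closed by Lemma 1. We prove the following statements on $Y_d$, for $d=V,V-1,\dots,0$.

1. $Q_A/Z_A$ is a polynomial that is positive on $\mathbb R$.
2. $Q_A$ is continuous in $(\varepsilon,A)$.
3. $(\varepsilon,Q_A,\pi A)$ determines $A$.
4. $A$ is bounded when $Q_A$ and $\pi A$ are bounded.

For $d=V$, statement 1 is trivial, statement 2 follows from Lemma 1(b) and (c), and statement 3 is Lemma 2. For statement 4, write $A=\Pi_{Q_A}(B)$ with $B$ a bounded representative of $\pi A$, and use Lemma 3.

Assume the four statements on $Y_{d+1}$. Let $D=Z_A$ have degree $d$.

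*Statement 1.* By (B.5) and the induction hypothesis, $Q_{A^*}/D$ is a polynomial with minimum $0$. Hence $Q_A/D$ is a polynomial, and

$$\min_{\mathbb R}\,Q_A/D=|\tau|>0.\tag{B.7}$$

*Statement 2.* Let $(\varepsilon_k,A^k)\to(\varepsilon,B)$ in $Y_d$. It suffices to show that every subsequence has a further subsequence along which $Q_{A^k}\to Q_B$. Subsequences in the closed set $Y_{d+1}$ are covered by induction. We may therefore assume that $D_k=Z_{A^k}$ has degree $d$ and converges to some $D'$. Then $D'\mid Z_B$. By continuity of $\theta$ and (B.4),

$$|\tau_k|=\min|\theta_{A^k,D_k}|\longrightarrow\min|\theta_{B,D'}|.$$

If $\deg Z_B=d$, then $D'=Z_B$ and $\theta_{A^k,D_k}(0)\to\theta_{B,D'}(0)\ne0$. Hence $\tau_k$ tends to the value of $\tau$ belonging to $B$, and $(A^k)^*\to B^*$. Eq. (B.6) and induction give $Q_{A^k}\to Q_B$.

If $\deg Z_B>d$, then $\theta_{B,D'}$ has a zero by (B.2). Hence $\tau_k\to0$ and $(A^k)^*\to B$ within $Y_{d+1}$. Again

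$$Q_{A^k}=Q_{(A^k)^*}+|\tau_k|D_k\to Q_B.$$

*Statement 3.* The real roots of $Q_A$ determine $Z_A$. In particular they show whether the point belongs to $Y_{d+1}$, where induction applies. Otherwise, (B.7) determines $|\tau|$ and (B.6) determines $Q_{A^*}$. Since $\pi A^*=\pi A$, induction determines $A^*$.

By (B.3) and (B.4), $\theta_{A^*,D}(x)$ has the sign of $\tau$ for large $|x|$. So $\tau$ is determined, and so is $A=\gamma_D^{-\tau}A^*$.

*Statement 4.* If $Q_A$ is bounded, so are its complex roots, and hence so are $D$ and $Q_A/D$. By (B.7), $|\tau|\le(Q_A/D)(0)$ is bounded. Thus $Q_{A^*}$ is bounded, and $A^*$ is bounded by induction. Lemma 3 then bounds $A=\Pi_D(A^*-\tau e_d)$.

This completes the induction. Since $Y_0$ is the whole space, statement 1 is Theorem 1(i).

For fixed $\varepsilon$, statements 2–4 say that $H_\varepsilon$ is a continuous proper injection between Euclidean spaces of dimension $N+1$. Its image is closed by properness and open by invariance of domain, so it is onto. Therefore $(\varepsilon,A)\mapsto(\varepsilon,H_\varepsilon(A))$ is a continuous proper bijection, and hence a homeomorphism. This is Theorem 1(ii).

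If $\mathbf 1\in W_V$, some polynomial of degree less than $V$ would satisfy $p(\alpha_i)=\sigma_i$ for all $i$. It would then have $V$ zeros, which is impossible. Thus $\pi\mathbf 1\neq0$.

Finally, the translation $A\mapsto A+c\mathbf 1-y\alpha$ shifts all roots by $y$ and preserves differences of parameter vectors. By uniqueness it commutes with $\Pi$ and $\gamma$, when $D$ is shifted accordingly, and it leaves $\tau$ unchanged. Induction in (B.6) gives Theorem 1(iii). ∎

## Appendix C. Proof of the Proposition

We take limits of passages through the saddle-node, an idea used for smooth maps by Newhouse, Palis and Takens [16].

A continuous family of conjugacies would give a continuous family of flows with time-one maps $\phi_\delta$. Let $t_\delta(U,U')$ be the signed flow time from $U$ to $U'$. It is unchanged when $\phi_\delta$ is applied to both points. For $\delta=0$ it is defined when $UU'>0$. It is jointly continuous at such points, because nonconstant trajectories are strictly monotone.

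The map $\phi_\delta$ multiplies $\delta-U$ by $1-\lambda$ for $U\le0$, and multiplies $U+\delta$ by $1+\lambda$ for $U\ge0$. Hence, for $0\le y\le\lambda$,

$$\phi_\delta^{-k}(y\delta)=\delta-(1-\lambda)^{-k}(1-y)\delta,\qquad \phi_\delta^{\,n}(y\delta)=(1+\lambda)^n(1+y)\delta-\delta.$$

Choose integers $n_k\ge0$ such that $(1+\lambda)^{n_k}(1-\lambda)^k\to b>0$ along a subsequence. For any $s>0$, put $\delta=s(1-\lambda)^k$ and pass to the limit in

$$t_\delta\big(\phi_\delta^{-k}(0),\phi_\delta^{-k}(y\delta)\big)=t_\delta\big(\phi_\delta^{\,n_k}(0),\phi_\delta^{\,n_k}(y\delta)\big).$$

This gives $t_0(-s,-s(1-y))=t_0(bs,bs(1+y))$.

Put $\xi(s)=t_0(-s,-1)$, $\eta(s)=t_0(b,bs)$ and $\zeta=\xi+\eta$. With $p=s(1-y)$ and $q=s(1+y)$, the last identity reads

$$\xi(p)+\eta(q)=\zeta\Big(\frac{p+q}{2}\Big)$$

on the open cone $s>0$, $0<y<\lambda$. Applying $\partial_p\partial_q$ in the sense of distributions gives $\zeta''=0$ on $(0,\infty)$. So $\zeta$ is affine.

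However, $0$ is an equilibrium of the flow for $\delta=0$. Hence both $\xi(s)$ and $\eta(s)$ tend to $-\infty$ as $s\to+0$. This is a contradiction. ∎
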